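# Nonlinear instability of Randall–Sundrum black strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear instability of the warped black string in anti-de Sitter space is an instability of the full Einstein equations with the brane junction conditions, in every bulk dimension $D\ge5$. We construct smooth exact solutions which tend to the string in the far past, approach it rapidly in all infinite spatial directions, and develop Ricci curvature on the brane. Arbitrarily small perturbations therefore reach a fixed size in a logarithmic time. With a single brane this happens for every mass. With two branes it happens whenever the Kaluza–Klein spectrum contains an unstable s-wave; in five dimensions $e^{kz_c}\ge1+11\,kGM$ is sufficient.

---

Gregory and Laflamme found that a uniform vacuum black string has exponentially growing perturbations of long wavelength [1]. Gregory then showed that the effect survives a negative cosmological constant [2]. For the warped string [3] of the Randall–Sundrum (RS) models [4], the perturbation factorises into a Bessel function of the extra dimension and the massive tensor mode of [1]. The string on a single brane is thus always linearly unstable, while a nearby second brane removes the growing mode.

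The linear problem has since been studied in much more detail, both on the brane [5] and in more general warped backgrounds [6]. For the unwarped string, linear growth has been proved by the canonical energy method [7], and Collingbourne has constructed the five-dimensional mode rigorously for wavenumbers in $[3/20,\,8/20]/GM$ [8]. The nonlinear regime has been explored by numerical evolution [9] and by expansion in $1/D$, with and without a cosmological constant [10]. We know of no proof, however, that an RS string is unstable as a solution of the nonlinear equations.

This does not follow automatically from the existence of a mode. The equations are quasilinear and constrained, and the branes are free to bend. Moreover, with one brane the spectrum is continuous, and each mode of [2] grows without bound relative to the background towards the AdS horizon, so that it is not a small perturbation at all. Here we give a proof for both RS models. We build an approximate solution of high order from the growing modes, following an idea of Grenier [11], and correct it by solving from infinite time, in the spirit of [12]. The boundary conditions for the correction are adapted from the work of Fournodavlos and Smulevici on umbilic boundaries [13]. The main new step is to solve the sourced linear equations in the warped bulk, with their constraints and junction conditions, in a class of localised fields which is closed under multiplication.

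Let the brane have dimension $d=n+2$, with $n\ge2$, and use the mostly plus signature. In units of the AdS radius $1/k$ the string is

$$
g_0=w^{-2}\hat g_0,\qquad \hat g_0=\gamma+dw^2,\qquad
\gamma=-dt^2+dr^2+r^2d\Omega_n^2+p\,(dt+dr)^2, \tag{1}
$$

where $p=r^{1-n}$ and we write $f=1-p$. Here $\gamma$ is the Schwarzschild metric in coordinates regular on the future horizon $r=1$. If $r_h$ is the horizon radius on the positive tension brane and $z$ the proper distance from it, then $w=e^{kz}/(kr_h)$. The range of $w$ is $I=[w_0,\infty)$ for one brane and $I=[w_0,w_c]$ for two. We work on $r\ge\frac12$, whose inner boundary is spacelike and lies inside the black hole. The field equations and the $\mathbb Z_2$ junction conditions are

$$
E_{ab}\equiv G_{ab}-\tfrac12d(d-1)g_{ab}=0,\qquad \Pi_{\mu\nu}=-g_{\mu\nu}\ \text{ on each brane}, \tag{2}
$$

where $\Pi_{\mu\nu}$ is the extrinsic curvature for the normal pointing towards increasing $w$.

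Let $\mathcal S$ be the space of smooth fields on $\{r\ge\frac12\}\times I$ which, with all their derivatives, decrease faster than any power of $r+w$. We write $O(e^{\lambda t})$ for a bound as $t\to-\infty$ which holds in every seminorm of $\mathcal S$, and for every time derivative. All fields are spherically symmetric.

The linear growth rate at Kaluza–Klein (KK) mass $m$ has a variational description. Put $s=m^2$ and

$$
H=f'+\frac{2sr}{n},\qquad \varpi=\frac1{r^nH^2},\qquad U=\frac{2sr-(n+2)f'}{2sr+nf'},
$$

$$
Q[Y]=\int_1^\infty\varpi\left(f|Y'|^2+sU|Y|^2\right)dr,\qquad N[Y]=\int_1^\infty\frac{\varpi}{f}|Y|^2dr. \tag{3}
$$

Define $\Omega(m)\ge0$ by $\Omega^2=\max\{0,-\inf Q/N\}$, the infimum being over $C_c^\infty(1,\infty)$. The allowed values of $m^2$ form the spectrum of

$$
\mathcal K=-w^{d-1}\partial_w\,w^{1-d}\partial_w
$$

on $L^2(I,w^{1-d}dw)$ with Neumann conditions. This spectrum is $[0,\infty)$ for one brane, and is discrete and contains $0$ for two. Let $\Omega_*$ be the supremum of $\Omega(m)$ over the allowed masses. We shall see that $\Omega_*>0$ exactly when an s-wave of the type found in [2] grows. Our result is the following.

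**Theorem.** *Suppose that $\Omega_*>0$, and fix $\beta$ with $\Omega_*/2<\beta<\Omega_*$. There are constants $T,c>0$ and $r_1>1$, and a smooth solution $g=w^{-2}\hat g$ of (2) on $t\le-T$, such that*

*i) $\hat g=\hat g_0+h_1+O(e^{2\beta t})$, where $h_1=O(e^{\beta t})$ is a growing mode, or for one brane a wave packet of growing modes;*

*ii) at $r=r_1$, the Ricci tensor of the metric induced on the brane $w=w_0$ has an eigenvalue of modulus at least $c\,e^{\Omega_*t}$.*

*The hypothesis always holds for one brane. For two branes at separation $z_c$ it holds if*

$$
e^{kz_c}>1+j_{n/2}\sqrt{\frac2{n-1}}\;kr_h, \tag{4}
$$

*where $j_{n/2}$ is the first positive zero of the Bessel function $J_{n/2}$.*

We begin with the problem on a single Schwarzschild slice. Let $\Delta_L$ be the Lichnerowicz operator of $\gamma$, with principal part $-\Box$. Since $\gamma$ is Ricci flat, $\Delta_L$ commutes with the trace, the divergence and the exterior derivative. By a *regular mode* we mean $e^{\sigma t}$ times a smooth, rapidly decreasing tensor on $r\ge\frac12$, with $\operatorname{Re}\sigma>0$.

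**Lemma 1.** *For $s=m^2\ge0$, the equation $(\Delta_L+s)h=0$ has no nonzero regular scalar or one-form modes, and has no nonzero regular symmetric tensor modes unless $0<\sigma\le\Omega(m)$. If $\Omega(m)>0$, it has a regular transverse tracefree (TTF) mode $e^{\Omega(m)t}\chi^{(m)}_{\mu\nu}$. This depends smoothly on $m$, and its angular part is not identically zero for $r>1$. Finally, $\Omega$ is continuous, vanishes for $s\ge(n-1)(n+2)/2$, and is positive for $0<s<(n-1)/2$.*

Master equations for this sector are well known [5, 14], and the variational approach is that of [8]. We include a derivation because we need it in all dimensions, and in both directions.

The horizon is a regular singular point of the radial equations, so a regular mode is analytic there and is determined by its values on $r>1$. In that region we use the static time $t_s=t+r-r_*$, where $dr_*=dr/f$. For now a prime denotes $\partial_r$ at fixed $t_s$, and $\Box_2=-\sigma^2/f+\partial_rf\partial_r$. At fixed $t_s$ a regular scalar vanishes like $e^{\sigma r_*}$ at the horizon, so we may integrate by parts freely.

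A scalar mode obeys

$$
r^{-n}(r^nfZ')'-\sigma^2Z/f=sZ.
$$

Multiplying by $r^n\bar Z$ and integrating gives $\sigma^2\le0$ unless $Z=0$, and $\sigma^2\le0$ is impossible when $\operatorname{Re}\sigma>0$. A one-form mode $\xi$ is therefore divergence free. If $d\xi=F\,dt_s\wedge dr$, then $Z=r^nF$ obeys the same equation with $r^n$ replaced by $r^{-n}$, so $d\xi=0$. Hence $\xi$ is the gradient of $\xi(\partial_t)/\sigma$, which is a massless scalar mode and vanishes. It follows that every tensor mode is TTF.

Let $h$ be TTF, with angular part $Kr^2d\Omega_n^2$, and define

$$
M=-r^nh^r{}_t/\sigma,\qquad P=\tfrac12r^{n+1}K,\qquad Y=M+2P.
$$

The $t$ component of the divergence and the trace condition give

$$
r^nh^t{}_t=M',\qquad r^nh^r{}_r=-M'-2nP/r.
$$

The $r$ component of the divergence then becomes

$$
\Box_2M=-\frac nr\,(2fP'+f'P). \tag{5}
$$

For a metric $q_{AB}dx^Adx^B+\mathcal R^2d\Omega_n^2$, with mass function $\mu=\mathcal R^{n-1}(1-|D\mathcal R|^2)$, the Einstein tensor satisfies

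$$
D_A\mu=\frac{2\mathcal R^n}{n}\left(G_{AB}-q_{AB}G^C{}_C\right)D^B\mathcal R,\qquad
G^C{}_C=\frac n{\mathcal R}\left(\Box_2\mathcal R-\frac{(n-1)\mu}{\mathcal R^n}\right).
$$

We linearise with $\delta\mathcal R=P/r^n$, using transversality and $D_AD_Br=\frac12f'q_{AB}$, and find

$$
r\,\delta\mu=f'P-fY',\qquad \frac{r^{n+1}}n\,\delta G^C{}_C=\Box_2P-\frac{nf}rP'+\delta\mu .
$$

For a TTF tensor the field equation is $\delta G_{\mu\nu}=-\frac s2h_{\mu\nu}$. Its $tt$ and $tr$ components say that $\delta\mu=sM/n$. Together with the two-dimensional trace, this gives

$$
fY'+\frac{sr}nY=HP, \tag{6}
$$

$$
\Box_2P-\frac{nf}rP'=sP-\frac snM. \tag{7}
$$

The angular component follows from these by the Bianchi identity. Adding twice (7) to (5), we obtain

$$
\Box_2Y+\frac{2s}nY=JP,\qquad J=\frac{2s(n+2)}n-\frac{nf'}r=H\,(\ln r^nH^2)', \tag{8}
$$

and eliminating $P$ with (6) leaves

$$
\varpi^{-1}(\varpi fY')'-\sigma^2Y/f=sUY. \tag{9}
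$$

Thus $Q[Y]+\sigma^2N[Y]=0$. Either $0<\sigma\le\Omega(m)$, or $Y=0$. In the latter case $P=M=0$ by (6), and so $h=0$.

Conversely, in terms of $r_*$ and $\varpi^{1/2}Y$, equation (9) is a Schrödinger equation on the line. For $s>0$ its potential is bounded, depends analytically on $s$, and tends to $0$ and $s$ at the two ends. Hence $\Omega$ is continuous for $m>0$. Where $\Omega>0$, the ground state is simple and isolated, depends analytically on $m$, and decays exponentially with all its derivatives, locally uniformly in $m$. At the horizon it is the Frobenius solution proportional to $e^{\sigma r_*}$, so it defines a regular scalar $Y$ with $\sigma=\Omega(m)$.

Define $P$ by (6), so that (8) holds, and put $M=Y-2P$. Apply $\Box_2$ to (6), and use

$$
\Box_2(fY')=(f\Box_2Y)',\qquad J-2H'=nH/r,\qquad J-H'=2s(n+1)/n.
$$

The result is $H$ times (7), and (5) follows. We therefore have a TTF solution. In the ingoing coordinates $v=t+r$ and $r$, with $\partial_r$ now taken at fixed $v$, its components are given by

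$$
r^nh_{vr}=\partial_rM,\qquad r^n(h_{vv}+fh_{vr})=-\sigma M,\qquad r^nfh_{rr}=-2(\partial_rM+nP/r).
$$

At $r=1$, equation (5) reads $(2\sigma+f')(\partial_rM+nP/r)=0$, so $h_{rr}$ is smooth there as well. Also $P\not\equiv0$, since otherwise (7) would give $M=Y=0$.

It remains to estimate $\Omega$. With $x=2sr^{n+1}/(n-1)$ we have $U=(x-n-2)/(x+n)$. Thus $\Omega^2\le(n+2)s/n$, which gives continuity at $m=0$, and $\Omega=0$ once $x_h=2s/(n-1)$ reaches $n+2$. On the other hand,

$$
Q[1]=\frac{n^2}{2(n^2-1)}\int_{x_h}^\infty\frac{x-n-2}{(x+n)^3}\,dx=\frac{n^2}{2(n^2-1)}\,\frac{x_h-1}{(x_h+n)^2}. \tag{10}
$$

Since $\varpi$ is bounded, cutting off the constant function slowly in $r_*$ changes $Q$ by an arbitrarily small amount. Hence $\Omega>0$ for $0<x_h<1$, which proves Lemma 1. In particular $\Omega_*$ is finite and attained, and it is positive for a single brane.

We now turn to the bulk. At higher orders the growing mode acts as its own source, so we must invert the linear operators above the largest growth rate.

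**Lemma 2.** *Take time dependence $e^{\sigma t}$ with $\operatorname{Re}\sigma>\Omega_*$. On scalars, one-forms and symmetric tensors of the slices, $\Delta_L+\mathcal K$ with Neumann conditions has a continuous inverse on $\mathcal S$. So does $\Delta_L$ on scalars and one-forms, acting at each fixed $w$. These inverses are holomorphic in $\sigma$.*

The proof uses the redshift effect at the horizon, as in [15]. On components in the basis built from $dt$, $dr$ and $r^2d\Omega_n^2$, the operator $\Delta_L$ becomes

$$
\mathcal L_\sigma=-f\partial_r^2-2\sigma p\,\partial_r+\sigma^2(1+p)+B_1\partial_r+B_0 .
$$

The matrices $B_0,B_1$ are analytic for $r>0$ and are $O(1/r)$ with all their derivatives, and $B_1$ is independent of $\sigma$. Let $\|\cdot\|_q$ be the $H^q(dr)$ norm on $r\ge\frac12$. Put $F=(\mathcal L_\sigma+s)u$, with $s\ge0$ and $\sigma$ in a compact subset of $\operatorname{Re}\sigma>0$. Then $y=\partial_r^qu$ satisfies

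$$
-fy''-(qf'+2\sigma p-B_1)y'+sy=F_q,\qquad \|F_q\|_0\le C(\|F\|_q+\|u\|_q).
$$

Multiply by $-\eta\bar y'$, where $\eta\ge0$ equals $r$ for $r\le2$ and vanishes for $r\ge3$. The boundary terms at $r=\frac12$ are nonnegative because $f<0$ there, so

$$
\int\Big[\eta\,(qf'+2p\operatorname{Re}\sigma-|B_1|)-\tfrac12(\eta f)'\Big]|y'|^2+\frac s2\int\eta'|y|^2\le\int\eta|F_q||y'|.
$$

Since $f'>0$, the bracket exceeds $1$ on $[\frac12,2]$ for all $q\ge q_0$, where $q_0\ge2$ is independent of $\sigma$. On $r\ge\frac32$ the equation is uniformly elliptic. Multiplication by $\bar y$ times a squared cutoff therefore bounds $\int_2^\infty(|y'|^2+s|y|^2)$ by $C(\|F\|_q^2+\|u\|_q^2)$. The undifferentiated equation also gives $s\|u\|_0\le\|F\|_0+C\|u\|_2$. Combining these three bounds and interpolating,

$$
\|u\|_{q+1}+\sqrt s\,\|u\|_q\le C(\|F\|_q+\|u\|_0).
$$

For $r>R_0$ the operator differs from $-\partial_r^2+\sigma^2+s$ by coefficients of size $O(1/R_0)$, and

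$$
\operatorname{Re}\,\bar\sigma\left(|u'|^2+(\sigma^2+s)|u|^2\right)=\operatorname{Re}\sigma\left(|u'|^2+(|\sigma|^2+s)|u|^2\right).
$$

Multiplying by $\bar\sigma\bar u$ times a squared cutoff thus bounds $\|u\|^2_{L^2(r>2R_0)}$ by $C\|F\|_0\|u\|_0+CR_0^{-1}\|u\|_2^2$. Taking $R_0$ large, we conclude that

$$
\|u\|_{q+1}+\sqrt s\,\|u\|_q\le C\left(\|F\|_q+\|u\|_{L^2(r<2R_0)}\right). \tag{11}
$$

These integrations are valid on the Banach space $X_q=\{u\in H^{q+1}:fu''\in H^q\}$, since for such $u$ Hardy's inequality gives $f|y'|^2\to0$ at $r=1$.

The real parts of the indicial roots at $r=1$ are bounded above independently of $\sigma$, and we take $q_0$ larger than this bound. An element of the kernel in $X_q$ is then analytic at $r=1$. It also decays exponentially, because $\sigma^2+s\notin(-\infty,0]$. By Lemma 1 it vanishes when $\operatorname{Re}\sigma>\Omega(m)$. We may then drop the last term of (11): for large $s$ it is absorbed on the left, and for bounded $s$ it is removed by Rellich compactness. The constant is uniform over the allowed masses and locally uniform in $\operatorname{Re}\sigma>\Omega_*$.

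For surjectivity, take $F$ smooth with compact support, and solve $(\Delta_L+s)\Psi=0$ for $t\ge0$ with data $\Psi=0$ and $(1+p)\partial_t\Psi=F$. The Sobolev norms of $\Psi$ grow at most exponentially, at a rate independent of $F$. For large real $\sigma$, its Laplace transform therefore solves $(\mathcal L_\sigma+s)u=F$ in $X_q$. As the range is closed, $\mathcal L_\sigma+s:X_q\to H^q$ is invertible for such $\sigma$. The method of continuity extends this to all of $\operatorname{Re}\sigma>\Omega(m)$.

The spectral theorem for $\mathcal K$ now gives an inverse of $\mathcal L_\sigma+\mathcal K$ on $L^2(I,w^{1-d}dw;H^q)$. By (11), in this norm

$$
\|u\|+\|\partial_ru\|+\|\partial_wu\|\le C\,\|(\mathcal L_\sigma+\mathcal K)u\|. \tag{12}
$$

To obtain decay, conjugate by $(b+r+\theta(w))^j$, where $\theta\ge0$ is smooth, constant near the branes, and equal to $w$ for large $w$. This preserves the Neumann conditions and adds a first order operator with coefficients of size $O(1/b)$. For large $b$, the conjugated operator is invertible by (12) and a Neumann series. Thus the inverse preserves every polynomial weight, and the equation itself supplies the higher $w$ derivatives. The same argument without $w$ applies to $\mathcal L_\sigma$ alone. Holomorphy follows from the locally uniform bounds and the resolvent identity, and Lemma 2 is proved.

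A wave packet contains a range of growth rates, so we need a class of fields larger than single exponentials. Let $\mathcal E_\alpha$ consist of the fields

$$
h(t)=\oint e^{\sigma t}F(\sigma)\,d\sigma,
$$

where the contour is compact and lies in $\operatorname{Re}\sigma>\alpha$, and $F$ is continuous with values in $\mathcal S$. Such fields are $O(e^{\alpha t})$. By Cauchy's formula, the product of elements of $\mathcal E_\alpha$ and $\mathcal E_{\alpha'}$ lies in $\mathcal E_{\alpha+\alpha'}$.

A holomorphic family of operators $\mathcal G(\sigma)$ on $\operatorname{Re}\sigma>\alpha$ acts on $\mathcal E_\alpha$ by $F\mapsto\mathcal GF$. The result does not depend on the representation of $h$. Indeed, it equals $(2\pi i)^{-1}\oint e^{\lambda t}\mathcal G(\lambda)\tilde h(\lambda)\,d\lambda$ around a large rectangle in the half-plane, where $\tilde h$ is the analytic continuation of the Laplace transform of $h$. Consequently the operators of Lemma 2 are invertible on $\mathcal E_\alpha$ for $\alpha>\Omega_*$.

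Write $\delta E[h]$ for the variation of $E_{ab}$ under $\hat g_0\to\hat g_0+h$. We impose

$$
h_{wa}=0,\qquad \partial_wh_{\mu\nu}=0\qquad\text{on the branes}. \tag{13}
$$

These conditions are linear, but they imply that $w^{-2}(\hat g_0+h)$ obeys the junction condition *exactly*. The Codazzi equation then gives $E_{w\mu}=0$ on the branes, whether or not the bulk equations hold.

**Lemma 3.** *Let $\alpha>\Omega_*$. Let $S_{ab}\in\mathcal E_\alpha$ be symmetric and conserved with respect to $g_0$, with $S_{w\mu}=0$ on the branes. Then there is $h\in\mathcal E_\alpha$ satisfying (13) and $\delta E[h]=S$.*

Put $h_{w\mu}=V_\mu$ and $h_{ww}=2\phi$, and use $\gamma$ for indices and derivatives. The variation of $\Pi^\mu{}_\nu$ is $\phi\,\delta^\mu_\nu+w\,\pi^\mu{}_\nu$, where

$$
\pi_{\mu\nu}=\tfrac12\partial_wh_{\mu\nu}-\nabla_{(\mu}V_{\nu)}.
$$

The Codazzi and Gauss equations therefore give

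$$
\begin{aligned}
\delta E_{w\mu}&=\nabla^\nu\pi_{\mu\nu}-\nabla_\mu\pi^\nu{}_\nu-(d-1)w^{-1}\nabla_\mu\phi,\\
\delta E_{ww}&=-\tfrac12\delta R-(d-1)\left(w^{-1}\pi^\nu{}_\nu+d\,w^{-2}\phi\right),
\end{aligned} \tag{14}
$$

where $\delta R$ is the variation of the scalar curvature of $\gamma$. We remove the source in three steps. Each step preserves conservation, by the linearised Bianchi identity.

First, at each brane take $h_{\mu\nu}=\eta(w)\psi\gamma_{\mu\nu}$, where $\eta$ is a cutoff equal to $1$ near that brane and $\psi$ is independent of $w$. On the brane, (14) gives $\delta E_{w\mu}=0$ and $\delta E_{ww}=\frac12(d-1)\Box\psi$. Solving for $\psi$ by Lemma 2, we reduce to the case in which all of $S_{wa}$ vanishes on the branes.

Second, take $h_{\mu\nu}=0$, and at each $w$ solve in turn

$$
\Box\phi=-\frac{w\,\nabla^\mu S_{w\mu}}{d-1},\qquad
\vartheta=\frac{wS_{ww}}{d-1}+d\,\frac{\phi}{w},
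$$

$$
\Box V_\mu=\nabla_\mu\vartheta-2S_{w\mu}-\frac{2(d-1)}w\nabla_\mu\phi .
$$

The divergence of the last equation is $\Box(\nabla^\mu V_\mu-\vartheta)=0$, so $\nabla^\mu V_\mu=\vartheta$. Substitution in (14) then gives $\delta E_{wa}=S_{wa}$ throughout the bulk. The fields $\phi$ and $V_\mu$ vanish on the branes because their sources do, so (13) holds.

Third, the remaining source has $S_{wa}=0$ everywhere. The $\mu$ component of its conservation law says that it is transverse. Because the warp factor is not constant, the $w$ component says that it is tracefree. Set

$$
h_{\mu\nu}=2(\Delta_L+\mathcal K)^{-1}S_{\mu\nu},\qquad h_{wa}=0.
$$

The trace and divergence of $h$ obey homogeneous Neumann problems, and so vanish. For TTF perturbations we have, as in [2],

$$
\delta E_{wa}=0,\qquad \delta E_{\mu\nu}=\tfrac12(\Delta_L+\mathcal K)h_{\mu\nu}. \tag{15}
$$

This proves Lemma 3.

We can now construct the solution to all orders. Let $m_*>0$ be an allowed mass with $\Omega(m_*)=\Omega_*$, and let $K^{(m)}$ be the function $K$ for $\chi^{(m)}$. Choose $r_1>1$ and the overall sign of the mode so that $K^{(m_*)}(r_1)>0$. Let $u_m$ solve $\mathcal Ku_m=m^2u_m$ with $u_m(w_0)=1$ and $u_m'(w_0)=0$. We take

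$$
h_1=\int\mathcal A(m)\,e^{\Omega(m)t}\,\chi^{(m)}(r)\,u_m(w)\,dm. \tag{16}
$$

For two branes $\mathcal A(m)=\delta(m-m_*)$. For one brane $\mathcal A\ge0$ is a nonzero smooth bump, supported so close to $m_*$ that $m>0$, $\Omega(m)>\beta$ and $K^{(m)}(r_1)>0$ on its support.

In both cases $h_1\in\mathcal E_\beta$, with

$$
F(\sigma)=\frac1{2\pi i}\int\frac{\mathcal A(m)\,\chi^{(m)}u_m}{\sigma-\Omega(m)}\,dm
$$

on a contour enclosing the growth rates which occur. For one brane the individual $u_m$ grow like $w^{(d-1)/2}$. However, $u_m$ is $w^{d/2}$ times a combination of Hankel functions of $mw$, with coefficients smooth in $m$. Each integration by parts in $m$ thus gains a power of $1/w$, and $F(\sigma)\in\mathcal S$. By (15), $\delta E[h_1]=0$.

Suppose that $h_i\in\mathcal E_{i\beta}$, obeying (13), have been found for $i<j$, with

$$
E\Big[\hat g_0+\sum_{i<j}\epsilon^ih_i\Big]=-\epsilon^jS_j+O(\epsilon^{j+1}).
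$$

Then $S_j$ is a sum of products of the $h_i$ and their derivatives, of total index $j$, so $S_j\in\mathcal E_{j\beta}$. It is conserved by the Bianchi identity at order $\epsilon^j$. Its $w\mu$ components vanish on the branes by the remark following (13). Since $j\beta>\Omega_*$ for $j\ge2$, Lemma 3 supplies $h_j\in\mathcal E_{j\beta}$ with $\delta E[h_j]=S_j$, and we may take it to be real.

We do not need the series to converge. Let $\eta(t)$ equal $1$ for $t\le0$ and $0$ for $t\ge1$, and define

$$
\hat g^{\rm app}=\hat g_0+h_1+\sum_{j\ge2}\eta(t+\tau_j)\,h_j,\qquad g^{\rm app}=w^{-2}\hat g^{\rm app}.
$$

Choose $\tau_j\to\infty$ so fast that the $j$th term is bounded by $2^{-j}e^{(j-1)\beta t}$ in the first $j$ seminorms. Then $\hat g^{\rm app}-\hat g_0$ obeys (13). Moreover $E[g^{\rm app}]$ belongs to the class $\mathcal N$ of fields which are $O(e^{\lambda t})$ for *every* $\lambda$.

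It remains to remove this error. We put $\hat g=\hat g^{\rm app}+u$, and solve the reduced equations

$$
R_{ab}+d\,g_{ab}=\nabla_{(a}W_{b)},\qquad W_a=g_{ab}\,g^{ce}\left(\Gamma^b_{ce}[g]-\Gamma^b_{ce}[g^{\rm app}]\right), \tag{17}
$$

in Cartesian coordinates on the slices. In terms of $\hat g$, the left side is

$$
\hat R_{ab}+(d-1)w^{-1}\hat\nabla_a\hat\nabla_bw+\left[w^{-1}\hat\Box w-d\,w^{-2}(|\hat\nabla w|^2-1)\right]\hat g_{ab}.
$$

Thus (17) is a quasilinear wave system with principal part $\hat g^{ab}\partial_a\partial_bu$. Its coefficients stay bounded, with all their derivatives, as $w\to\infty$.

On the branes we impose $u_{w\mu}=0$, the junction condition, and $W_w=0$. With $\kappa=\sqrt{1+u_{ww}}$, the last two conditions read

$$
\partial_w\hat g_{\mu\nu}=\frac2w(1-\kappa)\hat g_{\mu\nu},\qquad
\partial_w\hat g_{ww}=\kappa^2\partial_w\hat g^{\rm app}_{ww}+\frac{2\kappa^4}w\Big(\hat g^{\mu\nu}\hat g^{\rm app}_{\mu\nu}-\frac d\kappa\Big).
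$$

For $u^\sharp=(u_{\mu\nu},u_{ww})$ they have the form $\partial_wu^\sharp=\mathcal B(x,u)$, where $x$ is the spacetime point and $\mathcal B(x,0)=0$. Let $\zeta(w)$ be a small function supported near the branes, with $\zeta=0$ and $\zeta'=1$ on them. Make the pointwise invertible change of unknown

$$
u^\sharp=v^\sharp+\zeta\,\mathcal B(x,v),\qquad u_{w\mu}=v_{w\mu}.
$$

The problem becomes

$$
\hat g^{ab}(x,v)\,\partial_a\partial_bv=\mathcal F(x,v,\partial v),\qquad v_{w\mu}=0,\quad\partial_wv^\sharp=0\ \text{ on the branes}, \tag{18}
$$

where $\mathcal F$ is smooth and $\mathcal F_0=\mathcal F(x,0,0)\in\mathcal N$.

We solve (18) on $t\le-T$ by iteration, starting from $v_0=0$:

$$
\hat g^{ab}(x,v_i)\,\partial_a\partial_bv_{i+1}=\mathcal F(x,v_i,\partial v_i),
$$

with the same boundary conditions. Since $\hat g^{w\mu}=0$ on the branes, $\partial_w$ is the normal direction there. Each step therefore consists of decoupled scalar wave equations with homogeneous Dirichlet or Neumann conditions on a timelike boundary. For smooth coefficients and a smooth source vanishing in the past, such a problem has a unique smooth solution vanishing in the past [16]. No condition is needed at $r=\frac12$, which remains spacelike for small $v_i$.

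Let $|v|_q(t)$ be the sum of the spatial $L^2$ norms of all derivatives of order at most $q$, including time derivatives. Put $q'=\lfloor q/2\rfloor+2$. For the equation $\hat g^{ab}(x,y)\partial_a\partial_bv=F$, with $y$ small, $y_{w\mu}=0$ on the branes, and the boundary conditions of (18), the energy estimate is

$$
|v|_q(t)\le C\int_{-\infty}^t\Big(|v|_q+|F|_{q-1}+\|v\|_{C^{q'}}|y|_q\Big)dt'. \tag{19}
$$

Here $C$ depends only on $q$ and $\|y\|_{C^{q'}}$, and the last term is absent for $q=1$.

To see this, contract the scalar stress tensor with the future normal to the $t$ slices. This vector is tangent to the branes, so the flux through them vanishes, and the flux through $r=\frac12$ has the favourable sign. Next commute with derivatives tangent to the branes, which preserve the boundary conditions. In each commutator term at most one factor carries more than $q'$ derivatives, which accounts for the right side of (19). Finally, recover the higher $w$ derivatives by solving the equation for $\partial_w^2v$. This costs terms of lower order at time $t$, and each is bounded by the time integral of the norm one order higher. The same proof applies with any weight $(1+r+w)^j$ in the $L^2$ norms.

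For fixed $v_i\in\mathcal N$, we obtain $v_{i+1}\in\mathcal N$ by cutting off the source at an early time and sending that time to $-\infty$, the estimates being uniform in the cutoff. Now set

$$
\|v\|_{q,\lambda}=\sup_{t\le-T}e^{-\lambda(t+T)}|v|_q(t).
$$

From (19),

$$
\|v_{i+1}\|_{q,\lambda}\le\frac C\lambda\Big(\|v_{i+1}\|_{q,\lambda}+\big(1+\|v_{i+1}\|_{C^{q'}}\big)\|v_i\|_{q,\lambda}+\|\mathcal F_0\|_{q-1,\lambda}\Big), \tag{20}
$$

where $C$ depends on $q$ and $\|v_i\|_{C^{q'}}$, but not on $\lambda$ or on large $T$. For $q\ge d+8$, Sobolev embedding bounds the $C^{q'}$ norm by $\|\cdot\|_{q-1,\lambda}$.

Take $q=d+8$ and a small $\delta>0$. Choose $\lambda$ large, and then $T$ so large that $\|\mathcal F_0\|_{q-1,\lambda}\le\delta$. By (20), $\|v_i\|_{q,\lambda}\le\delta$ for all $i$. The case $q=1$ of (19), applied to differences, gives

$$
\|v_{i+1}-v_i\|_{1,\lambda}\le\tfrac12\|v_i-v_{i-1}\|_{1,\lambda},
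$$

provided $\lambda$ was taken large enough. For larger $q$ we argue by induction, keeping the same $T$. The $C^{q'}$ norms are already bounded, so (20) is linear in the top norms and bounds them for all sufficiently large $\lambda$. Spatial weights are treated in the same way. By interpolation the iterates converge to a solution $v\in\mathcal N$ of (18). It is spherically symmetric because every iterate is.

We must still check that $g$ solves the Einstein equations. The Bianchi identity applied to (17) gives

$$
\Box_gW_a+R_a{}^bW_b=0.
$$

After division by $w^2$, this is a homogeneous wave system for the metric $\hat g$ with bounded coefficients. On the branes $W_w=0$, and the Codazzi equation gives $R_{w\mu}=0$. By (17), this means that $\partial_wW_\mu=-2\sqrt{g_{ww}}\,W_\mu$ there. Multiplying $W_\mu$ by $\exp(2\zeta\sqrt{g_{ww}})$ turns this into a Neumann condition. Since $W\in\mathcal N$, estimate (19) yields

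$$
\|W\|_{1,\lambda}\le\frac C\lambda\|W\|_{1,\lambda}<\infty
$$

for every $\lambda>0$. Hence $W=0$, so $g$ solves (2), and part *i)* of the theorem is proved.

The departure from the string can be measured on the brane. For a TTF mode, $\delta R_{\mu\nu}=\frac12\Delta_Lh_{\mu\nu}=-\frac12m^2h_{\mu\nu}$. The eigenvalue of the induced Ricci tensor along the sphere is therefore

$$
R^\theta{}_\theta\big|_{w_0,\,r_1}=-\frac{w_0^2}2\int\mathcal A(m)\,m^2K^{(m)}(r_1)\,e^{\Omega(m)t}\,dm+O(e^{2\beta t}). \tag{21}
$$

The integrand is nonnegative, and $e^{\Omega(m)t}\ge e^{\Omega_*t}$ for $t\le0$. As $2\beta>\Omega_*$, part *ii)* follows on increasing $T$.

This is nonlinear instability in the usual sense. The slice $t=-\tau$ carries smooth data which satisfy the constraints and all compatibility conditions at the branes. These data differ from those of the string by $O(e^{-\beta\tau})$, with any number of derivatives and any polynomial weights. Yet their evolution has, at $t=-T$, a brane Ricci eigenvalue of modulus at least $ce^{-\Omega_*T}$, independently of $\tau$. A perturbation of size $\varepsilon$ can thus reach a fixed size within a time $\beta^{-1}\ln(1/\varepsilon)+O(1)$, where $\beta$ is as close as we wish to the fastest linear rate. Every uniform string has a Ricci flat brane, so the departure cannot be undone by changing coordinates, the mass or the brane separation. Notice also that the brane contains no matter, is spherically symmetric, and agrees with Schwarzschild to all orders in $1/r$, without being Schwarzschild.

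For two branes, it remains to derive (4). If $u_m$ is a massive eigenfunction, then $\psi=w^{(1-d)/2}u_m'$ satisfies

$$
-\psi''+\frac{n^2-1}{4w^2}\psi=m^2\psi,\qquad\psi(w_0)=\psi(w_c)=0,
$$

and every solution of this problem arises in this way. The potential lies between $0$ and $(n^2-1)/[4(w-w_0)^2]$. The lightest nonzero mass therefore obeys

$$
\frac\pi{w_c-w_0}\le m_1\le\frac{j_{n/2}}{w_c-w_0},\qquad w_c-w_0=\frac{e^{kz_c}-1}{kr_h}.
$$

Condition (4) gives $m_1^2<(n-1)/2$, and so $\Omega_*>0$ by Lemma 1. This completes the proof of the theorem.

In five dimensions $r_h=2GM$, where $M$ now denotes the black hole mass, and $j_1\simeq3.83$. The string is thus nonlinearly unstable if $e^{kz_c}\ge1+11\,kGM$, while the same bounds give $\Omega_*=0$ if $e^{kz_c}\le1+4\,kGM$. Both agree in order of magnitude with the estimate in [2]. These constants are only for convenience, since the theorem applies throughout the range in which a growing s-wave exists. According to the numerical results of [1, 2], that range is $m_1\lesssim0.9$, with $m_1$ measured in units of $1/r_h$.

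We close with the limits of the argument. It follows the solution to a fixed, possibly small, amplitude, and does not decide whether the horizon goes on to fragment. It does not prove nonlinear stability when $\Omega_*=0$. Finally, it covers the two RS models but not the string which extends to the conformal boundary of AdS, where the coefficients of (17) become singular and a different energy estimate is needed.
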